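\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\PR}{\mathbf{Prob}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\tcal}{\mathcal{T}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{mainprop}{{\sc Proposition}}
\newtheorem{maindefin}{{\sc Definition}}
\newtheorem{lem}{{\sc Lemma}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title[Large deviations of zeros from volumes of balls]
{Large deviations of zeros on Riemann surfaces from volumes of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zelditch's LDP (large deviations principle) for
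the zeros of random holomorphic sections of random line bundles on a
compact Riemann surface. The hypotheses are the original ones: a smooth
metric of arbitrary curvature and a Bernstein-Markov measure with nowhere
thin support. The joint density of the zeros is never computed. We compare
the sections whose zeros lie near a given measure with a weighted $L^2$
ball, and obtain the volume of that ball from the sub-mean value inequality
and the Riemann-Roch theorem. The argument treats one line bundle at a
time, so the law of the bundle may be arbitrary.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

Zeitouni and Zelditch \cite{ZZ} showed that the empirical measure
\[
\mu_s=\frac1N\sum_{s(\zeta)=0}\delta_\zeta
\]
of the zeros of a Gaussian random polynomial $s$ of degree $N$ obeys an LDP
with speed $N^2$. Zelditch \cite{Z} extended this to a compact Riemann
surface $X$ of genus $g\ge1$, where one first draws a line bundle $\xi$
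from the variety $\Pic^N$ of bundles of degree $N$, and then a section
$s\in H^0(X,\xi)$. Both proofs start from a formula for the joint density
of the zeros. In higher genus the derivation of this formula occupies most
of \cite{Z}, and calls on the prime form, bosonization and the exceptional
loci of the Abel-Jacobi map. In this article we prove the theorem of
\cite{Z} without any such formula. The proof is the same for every
$g\ge0$.

We first fix the data. Let $\omega$ be a smooth real $(1,1)$ form on $X$
with $\int_X\omega=1$. It need not be positive. A line bundle of degree $n$
has a Hermitian metric with curvature $n\omega$, unique up to a constant
factor. Such metrics are called \emph{admissible}, and the pointwise norm
$|s|$ always refers to one of them. Put $L=\ocal(P_0)$, where $P_0\in X$ is
a base point. Let $\nu$ be a probability measure on $X$ with support $K$.
It has the \emph{Bernstein-Markov property} if for each $\epsilon>0$ there
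is a constant $C_\epsilon$ such that
\begin{equation}\label{BM}
\sup_K|S|^2\le C_\epsilon e^{\epsilon n}\int_X|S|^2\,d\nu,
\qquad n\ge1,\quad S\in H^0(X,L^n).
\end{equation}
We do not assume this inequality for any bundles other than the $L^n$.

For compact $A\subset X$, let $\mcal(A)$ be the compact space of
probability measures on $A$ with the weak topology. Put
$dd^c=\frac{i}{2\pi}\partial\bar\partial$. The Green's function of $\omega$
is the symmetric kernel $G$ with $dd^cG(z,\cdot)=\delta_z-\omega$ and
$\int_XG(z,\cdot)\,\omega=0$. For $\mu,\tau\in\mcal(X)$ we write
\[
U^\mu(z)=\int_XG(z,w)\,d\mu(w),\qquad
\ecal(\mu,\tau)=\int_XU^\mu\,d\tau,\qquad
\ecal(\mu)=\ecal(\mu,\mu).
\]

\begin{maindefin}\label{RATE}
For $\mu\in\mcal(X)$, put
\[
J(\mu)=\sup_KU^\mu,\qquad I(\mu)=-\tfrac12\ecal(\mu)+J(\mu),\qquad
\tilde I=I-\inf_{\mcal(X)}I.
\]
The Green's equilibrium measure $\nu_{\omega,K}$ is the minimizer of
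$-\ecal$ on $\mcal(K)$.
\end{maindefin}

The following statement contains \cite[Theorem 1]{Z}. The definition of
thinness is recalled in \S\ref{THIN}.

\begin{maintheo}\label{LD}
Suppose that $\nu$ satisfies \eqref{BM} and that $K$ is non-thin at each of
its points. Then $\tilde I$ is a convex rate function, and its unique
minimizer is $\nu_{\omega,K}$. In every Fubini-Study-fiber ensemble
(Definition \ref{FIBER}), the laws $\PR_N$ of $\mu_s$ obey the LDP with
speed $N^2$ and rate function $\tilde I$. That is, for closed $F$ and open
$O$ in $\mcal(X)$,
\begin{align*}
\limsup_{N\to\infty}\frac1{N^2}\log\PR_N(F)&\le-\inf_F\tilde I,\\
\liminf_{N\to\infty}\frac1{N^2}\log\PR_N(O)&\ge-\inf_O\tilde I.
\end{align*}
\end{maintheo}

No result of \cite{Z} or \cite{ZZ} is used in the proof. We take from
textbooks the existence of $G$, the Poincar\'e-Lelong formula, the
Riemann-Roch theorem, and two facts about polar sets stated in
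\S\ref{THIN}.

\subsection{The Fubini-Study-fiber ensembles}

Throughout, $N>2g$. By Riemann-Roch,
\[
d:=\dim H^0(X,\xi)=N+1-g\qquad\text{for all }\xi\in\Pic^N.
\]
A Hermitian norm on $H^0(X,\xi)$ determines a Fubini-Study probability
measure on $\PP H^0(X,\xi)$. This is the law of $[s]$ when $s$ is standard
Gaussian, and also when $s$ is uniform in the unit ball. It does not change
if the norm is multiplied by a constant. Two families of norms are attached
to $(\omega,\nu)$ in \cite[\S\S2.3--2.4]{Z}.

\begin{itemize}
\item[(a)] The parameter is a point $P=P_1+\dots+P_g$ of the symmetric
product $X^{(g)}$. Let ${\bf 1}_P$ be a section of $\ocal(P)$ with divisor
$P$. The bundle is $\xi=L^{N+g}\otimes\ocal(-P)$, and
$\|s\|^2=\int_X|s\otimes{\bf 1}_P|^2\,d\nu$.

\item[(b)] The parameter is the bundle $\xi\in\Pic^N$ itself, and
$\|s\|^2=\int_X|s|^2\,d\nu$.
\end{itemize}
These are norms because a nowhere thin set $K$ is infinite. In either case
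we call the parameter $p$, and write $\PR_{N,p}$ for the law of $\mu_s$
under the Fubini-Study measure.

\begin{maindefin}\label{FIBER}
A Fubini-Study-fiber ensemble consists of one of the families (a), (b) and,
for each $N$, a probability measure $\sigma_N$ on its parameter space. We
put $\PR_N=\int\PR_{N,p}\,d\sigma_N(p)$.
\end{maindefin}

In \cite[Definitions 2 and 3]{Z}, $\sigma_N$ is a volume form on $\Pic^N$
or on $X^{(g)}$. (In case (a), almost every $\xi$ comes from exactly one
$P$, so a volume form on $\Pic^N$ is also a measure on $X^{(g)}$.) Here
$\sigma_N$ is arbitrary. Taking point masses, we see that Theorem \ref{LD}
also holds along any deterministic sequence of bundles.

\subsection{Volumes of balls and the reference measure}\label{REF}

Fix any sequence $\xi_N\in\Pic^N$, and let $V_N=H^0(X,\xi_N)$. Let
$\acal\subset\mcal(X)$ be the set of smooth, strictly positive area forms
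of mass one. For $\alpha\in\acal$, put
\[
\|s\|_\alpha^2=\int_X|s|^2e^{-NU^\alpha}\alpha,\qquad
Z_N(\alpha)=\vol\{s\in V_N:\|s\|_\alpha\le1\}.
\]
The factor $e^{-NU^\alpha}$ changes the curvature from $N\omega$ to
$N\alpha$. We fix $\alpha_0\in\acal$, and scale the Lebesgue measure $\vol$
on $V_N$ so that $Z_N(\alpha_0)=e^{N^2\ecal(\alpha_0)/2}$.

\begin{mainprop}\label{VOL}
For every $\alpha\in\acal$, we have
$N^{-2}\log Z_N(\alpha)\to\frac12\ecal(\alpha)$.
\end{mainprop}

For $s\neq0$, define the Mahler measure $M(s)=\exp\int_X\log|s|\,\omega$,
and put $\hat s=s/M(s)$. By Poincar\'e-Lelong, $\log|s|^2-NU^{\mu_s}$ is
harmonic on $X$, hence constant. Integration against $\omega$ identifies
the constant and gives
\begin{equation}\label{PL}
|\hat s|^2=e^{NU^{\mu_s}}.
\end{equation}
The next object takes the place of the joint density.

\begin{maindefin}\label{MN}
The reference measure $m_N$ on $\mcal(X)$ is
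\[
m_N(E)=\vol\{s\in V_N\setminus\{0\}:\ M(s)\le1,\ \mu_s\in E\}.
\]
\end{maindefin}

Since $G$ is bounded above, \eqref{PL} shows that $\{M\le1\}$ is bounded,
so $m_N$ is finite. It does not depend on $\nu$, and it obeys an LDP with
rate $-\frac12\ecal$, which we state in integrated form.

\begin{maintheo}\label{REFLD}
Let $f:\mcal(X)\to\R$ be continuous. For closed $F$ and open $O$ in
$\mcal(X)$,
\begin{align}
\limsup_{N\to\infty}\frac1{N^2}\log\int_Fe^{N^2f}\,dm_N
&\le\sup_F\big(\tfrac12\ecal+f\big),\label{UB}\\
\liminf_{N\to\infty}\frac1{N^2}\log\int_Oe^{N^2f}\,dm_N
&\ge\sup_O\big(\tfrac12\ecal+f\big).\label{LB}
\end{align}
\end{maintheo}

The idea is that the sections with $M(s)\le1$ and $\mu_s$ near $\alpha$ lie
in a slightly dilated unit ball of $\|\cdot\|_\alpha$. This gives
\eqref{UB}. In turn, \eqref{UB} shows that sections with $\mu_s$ away from
$\alpha$ fill a negligible part of that ball, and this gives \eqref{LB}.

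\subsection{Approximate rate function}

The measure $\nu$ enters only in the following comparison.

\begin{mainprop}\label{APPROX}
Assume the hypotheses of Theorem \ref{LD}. Let $p_N$ be any sequence of
parameters in (a) or (b), with bundles $\xi_N$. Then, uniformly over Borel
sets $E\subset\mcal(X)$,
\[
\PR_{N,p_N}(E)=e^{o(N^2)}\,
\frac{\int_Ee^{-N^2J}\,dm_N}{\int_{\mcal(X)}e^{-N^2J}\,dm_N}.
\]
\end{mainprop}

\subsection{Earlier work}

The other treatments known to us all rest on the joint density. Butez
\cite{Bu} recast the genus zero proof without geometric language and
extended it to real coefficients. Dinh, Ghosh and Wu \cite{DGW} and Wu and
Xie \cite{WX} study hole events for the powers of a fixed positive bundle,
using the formula of \cite{Z} and Abel-Jacobi theory. Besides that formula,
the present route avoids the truncation of discrete energies and the
construction of well separated configurations, which \cite{ZZ,Z} need in
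order to pass from the density to the LDP.

Several ingredients are borrowed. The rate function, the continuity of $J$
and the identification of the minimizer are due to \cite{ZZ}. The
introduction of that paper also suggests working with potentials in place
of the coordinates of the zeros. For the powers of one bundle, Proposition
\ref{VOL} is the easiest case of the Berman-Boucksom theorem on the growth
of balls \cite{BB}, and we differentiate a Gram determinant as in
\cite{Do,BB}. (Wu \cite{W} obtains rates in that theorem from
bosonization.) Lemma \ref{BERG} is a weak form of Tian's theorem \cite{T},
and its proof is that of Berndtsson \cite{Bn} and Berman \cite{B1}. For
polynomials, the body $\{M\le1\}$ was studied by Chern and Vaaler
\cite{CV}, and the zeros of its random elements by Sinclair and Yattselev
\cite{SY}. Deducing a lower bound from an upper bound by tilting is the
method of the G\"artner-Ellis theorem \cite{DZ}. Berman \cite{B2} used the
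growth of balls to prove an LDP for determinantal processes. Our
contribution is the observation that the volumes $Z_N(\alpha)$ alone
determine the large deviations of zeros.

\section{Background}

\subsection{Green's function and energy}\label{GREEN}

The function $G$ is smooth off the diagonal, and $G(z,w)-\log|z-w|^2$
extends continuously across the diagonal in any chart. For $\omega>0$ see
\cite[Ch.~II]{La}. Adding $dd^c\psi$ to $\omega$ changes $G$ by
$-\psi(z)-\psi(w)$ plus a constant, which gives the general case. We put
$C_0=\max G$.

Since $G$ is the decreasing limit of the continuous functions $\max(G,-k)$,
the symmetric function $\ecal(\mu,\tau)\in[-\infty,C_0]$ is upper
semicontinuous on $\mcal(X)^2$. In particular
$U^\mu(z)=\ecal(\mu,\delta_z)$ is jointly upper semicontinuous in
$(\mu,z)$. Hence, for compact $A\subset X$ and continuous $\phi$,
\begin{equation}\label{USC}
\mu\mapsto\max_A\,(U^\mu-\phi)\quad\text{is upper semicontinuous.}
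\end{equation}
If $U^\tau$ is finite and continuous, then $\ecal(\cdot,\tau)$ is
continuous. This applies to $\tau\in\acal$, since $dd^cU^\tau=\tau-\omega$
makes $U^\tau$ smooth.

\begin{lem}\label{SMOOTH}
For each $\mu\in\mcal(X)$ there are forms $\mu_t\in\acal$ and a constant
$C$ such that, as $t\downarrow0$,
\[
\mu_t\to\mu,\qquad U^\mu\le U^{\mu_t}+Ct\ \text{ on }X,\qquad
\ecal(\mu_t)\to\ecal(\mu)\in[-\infty,\infty).
\]
\end{lem}

\begin{proof}
Write $\mu$ as a finite sum of positive measures, each compactly supported
in a coordinate disc on which $\omega\le C_1\,dd^c|w|^2$, with $C_1>0$.
Convolve each of them with a smooth radial probability density supported in
$\{|w|\le t\}$, and call the sum $\mu_t'$. For every $z$, the function
$G(z,w)+C_1|w|^2$ is subharmonic in $w$ on each disc. The sub-mean value
inequality therefore gives $U^\mu\le U^{\mu'_t}+C_1t^2$.

Put $\mu_t=(1-t)\mu_t'+t\alpha_0$. Then $\mu_t\to\mu$, and the second
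assertion follows from
\[
U^{\mu_t'}-U^{\mu_t}=t\,(U^{\mu_t'}-U^{\alpha_0})
\le t\,(C_0-\min U^{\alpha_0}).
\]
Integrating the second assertion against $\mu$ and against $\mu_t$, we get
\[
\ecal(\mu)\le\ecal(\mu_t,\mu)+Ct\le\ecal(\mu_t)+2Ct.
\]
Upper semicontinuity gives $\limsup\ecal(\mu_t)\le\ecal(\mu)$, and the
third assertion follows.
\end{proof}

\begin{lem}\label{POS}
If $\mu\ne\tau$ in $\mcal(X)$ both have finite energy, then
\[
\dcal(\mu,\tau):=2\ecal(\mu,\tau)-\ecal(\mu)-\ecal(\tau)>0.
\]
\end{lem}

\begin{proof}
Take $\mu_t,\tau_t$ from Lemma \ref{SMOOTH} and let
$u=U^{\mu_t}-U^{\tau_t}$. Then $dd^cu=\mu_t-\tau_t$ and
$\dcal(\mu_t,\tau_t)=-\int u\,dd^cu=\int du\wedge d^cu$. For a smooth real
function $\phi$, Stokes' theorem and the Cauchy-Schwarz inequality give
\[
\Big(\int_X\phi\,d(\mu_t-\tau_t)\Big)^2
\le\dcal(\mu_t,\tau_t)\int_Xd\phi\wedge d^c\phi.
\]
By Lemma \ref{SMOOTH} and upper semicontinuity,
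$\limsup\dcal(\mu_t,\tau_t)\le\dcal(\mu,\tau)$. Now choose $\phi$ with
$\int\phi\,d\mu\ne\int\phi\,d\tau$ and let $t\downarrow0$.
\end{proof}

\subsection{Thin sets}\label{THIN}

A set $A$ is \emph{thin} at $z\in A$ if some function $v$, subharmonic near
$z$, satisfies
\begin{equation}\label{THINDEF}
\limsup_{w\to z,\ w\in A\setminus\{z\}}v(w)<v(z).
\end{equation}
The left side is read as $-\infty$ if $z$ is isolated in $A$. We use two
classical facts about a compact set $A\subset\C$.
\begin{itemize}
\item If $A$ is polar, it is thin at each of its points
\cite[Theorem 3.8.2]{Ra}.
\item If $A$ is not polar, it carries a probability measure whose
logarithmic potential is finite and continuous on $\C$
\cite[\S I.6]{ST}.
\end{itemize}
Let $\tcal$ be the set of $\tau\in\mcal(K)$ for which $U^\tau$ is finite
and continuous.

\begin{lem}\label{JLEM}
Suppose that $K$ is non-thin at each of its points. Then
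$\tcal\ne\emptyset$ and $J(\mu)=\sup_{\tau\in\tcal}\ecal(\mu,\tau)$. The
function $J$ is finite, convex and continuous on $\mcal(X)$.
\end{lem}

\begin{proof}
Clearly $\ecal(\mu,\tau)\le J(\mu)$ for $\tau\in\mcal(K)$. Conversely, let
$z\in K$ and let $c<U^\mu(z)$ be real. Take a small closed coordinate disc
$D$ centered at $z$, and consider the compact set
$A=K\cap D\cap\{U^\mu\ge c\}$.

Suppose that $A$ is polar, and choose $v$ as in \eqref{THINDEF}. For large
$C$, the function $u=v+U^\mu+C|w|^2$ is subharmonic near $z$. Its three
terms are upper semicontinuous and finite at $z$. The upper limit of $u$ at
$z$ is less than $u(z)$ along $A\setminus\{z\}$, because of $v$. The same
holds along $(K\cap D)\setminus A$, because $U^\mu<c$ there. Thus $K$ is
thin at $z$, a contradiction. So $A$ is not polar and carries some
$\tau\in\tcal$, for which $\ecal(\mu,\tau)\ge c$.

This proves the formula, and the choice $\mu=\alpha_0$ shows that
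$\tcal\neq\emptyset$. As a supremum of continuous affine functions, $J$ is
convex, lower semicontinuous and nowhere $-\infty$. It is at most $C_0$,
and it is upper semicontinuous by \eqref{USC}.
\end{proof}

\subsection{Polar coordinates}

The map $[s]\mapsto\mu_s$ is continuous and injective, so it identifies
$\PP V_N$ with a compact subset of $\mcal(X)$. This subset carries $m_N$.
For any norm on $V_N$, the number $\|\hat s\|$ depends only on $[s]$, and
can therefore be integrated against $m_N$.

\begin{lem}\label{POLAR}
For every Hermitian norm on $V_N$ and every Borel set $E\subset\mcal(X)$,
\[
\vol\{s\ne0:\ \|s\|\le1,\ \mu_s\in E\}=\int_E\|\hat s\|^{-2d}\,dm_N.
\]
\end{lem}

\begin{proof}
Let $\Sigma$ be the unit sphere of the norm. Since $\dim_\R V_N=2d$, there
is a measure $\lambda$ on $\Sigma$ such that a set
$\{rs:s\in\Sigma,\ 0<r\le R(s)\}$ has volume $\int R^{2d}\,d\lambda$. Put
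$\Sigma_E=\{s\in\Sigma:\mu_s\in E\}$. The left side is $\lambda(\Sigma_E)$.
The body $\{M\le1\}$ has radius $R(s)=1/M(s)=\|\hat s\|$, so
$m_N(E)=\int_{\Sigma_E}\|\hat s\|^{2d}\,d\lambda$ for every $E$. The
formula follows.
\end{proof}

Together with \eqref{PL}, this gives for $\alpha\in\acal$
\begin{equation}\label{ZINT}
Z_N(\alpha)=\int_{\mcal(X)}\|\hat s\|_\alpha^{-2d}\,dm_N,\qquad
\|\hat s\|_\alpha^2=\int_Xe^{N(U^{\mu_s}-U^\alpha)}\alpha.
\end{equation}

\section{Volumes of balls: Proof of Proposition \ref{VOL}}

\subsection{The Bergman function}

Let $S_1,\dots,S_d$ be an orthonormal basis of $V_N$ for
$\|\cdot\|_\alpha$, and put $B_N^\alpha=\sum_j|S_j|^2e^{-NU^\alpha}$. Then
$\int_XB_N^\alpha\,\alpha=d$. By Cauchy-Schwarz, $B_N^\alpha(x)$ is the
maximum of $|s(x)|^2e^{-NU^\alpha(x)}$ over $\|s\|_\alpha=1$.

\begin{lem}\label{BERG}
For each $\alpha\in\acal$, we have $B_N^\alpha/N\to1$ in $L^1(\alpha)$.
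\end{lem}

\begin{proof}
Fix $b>1$. Translating and rescaling the charts of a finite atlas, we find
$r>0$ such that every $x\in X$ is the center of a coordinate disc
$D=\{|w|<r\}$ on which
\[
dd^c|w|^2\le\alpha\le b\,dd^c|w|^2.
\]
Here $dd^c|w|^2$ is Lebesgue measure divided by $\pi$. Let
$\|s\|_\alpha=1$ and $q=|s|^2e^{-NU^\alpha}$. Since
$dd^c\log q=N\mu_s-N\alpha$, the function $\log q+Nb|w|^2$ is subharmonic
on $D$, and so is its exponential. Average this exponential against the
radial measure $e^{-Nb|w|^2}dd^c|w|^2$. We obtain
\[
q(x)\,\frac{1-e^{-Nbr^2}}{Nb}\le\int_Dq\;dd^c|w|^2\le1.
\]
As $b>1$ was arbitrary, $B_N^\alpha/N\le1+o(1)$ uniformly on $X$. On the
other hand, the mean of $B_N^\alpha/N$ with respect to $\alpha$ is
$d/N\to1$. These two facts imply convergence in $L^1(\alpha)$.
\end{proof}

\subsection{Completion of the proof}

For $0\le t\le1$ let $\alpha_t=(1-t)\alpha_0+t\alpha$. Then
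$U^{\alpha_t}=U^{\alpha_0}+tu$, where $u=U^\alpha-U^{\alpha_0}$. Let $H_t$
be the Gram matrix of a fixed basis of $V_N$ for $\|\cdot\|_{\alpha_t}$.
The product $Z_N(\alpha_t)\det H_t$ is independent of $t$, so
$\frac{d}{dt}\log Z_N(\alpha_t)=-\operatorname{tr}(H_t^{-1}\dot H_t)$.
Computing the trace in a basis which is orthonormal at time $t$, we find
\[
\frac1{N^2}\frac{d}{dt}\log Z_N(\alpha_t)
=\int_X\Big(u-\frac1N\,\frac{\alpha-\alpha_0}{\alpha_t}\Big)
\frac{B_N^{\alpha_t}}{N}\,\alpha_t.
\]
The right side is bounded uniformly in $t$ and $N$, because the positive
measure $B_N^{\alpha_t}\alpha_t$ has mass $d$. By Lemma \ref{BERG} it
converges for each $t$ to
$\int_Xu\,\alpha_t=\frac12\frac{d}{dt}\ecal(\alpha_t)$. Dominated
convergence on $[0,1]$ gives
\[
\frac1{N^2}\log\frac{Z_N(\alpha)}{Z_N(\alpha_0)}\longrightarrow
\tfrac12\ecal(\alpha)-\tfrac12\ecal(\alpha_0).
\]
With our normalization of $Z_N(\alpha_0)$, this is Proposition \ref{VOL}.
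\qed

\section{LDP for the reference measure: Proof of Theorem \ref{REFLD}}

\subsection{Upper bound}

Let $\mu\in\mcal(X)$, and let $c>\frac12\ecal(\mu)$ be real. By Lemma
\ref{SMOOTH} there are $\alpha\in\acal$ and $\epsilon>0$ with
\[
\max_X\,(U^\mu-U^\alpha)<\epsilon,\qquad\tfrac12\ecal(\alpha)+\epsilon<c.
\]
By \eqref{USC}, the set $W=\{\tau:\max_X(U^\tau-U^\alpha)<\epsilon\}$ is an
open neighborhood of $\mu$. If $\mu_s\in W$, then
$\|\hat s\|_\alpha^2\le e^{N\epsilon}$. So \eqref{ZINT} and Proposition
\ref{VOL} give, for large $N$,
\[
m_N(W)\le e^{Nd\epsilon}Z_N(\alpha)\le e^{N^2c}.
\]

Now let $a>\sup_F(\frac12\ecal+f)$ be real. By the last estimate and the
continuity of $f$, each $\mu\in F$ has an open neighborhood $W$ with
$\int_We^{N^2f}dm_N\le e^{N^2a}$ for large $N$. Finitely many of these
cover the compact set $F$, and \eqref{UB} follows.

\subsection{Lower bound}

By Lemma \ref{SMOOTH}, the supremum in \eqref{LB} may be taken over
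$O\cap\acal$. Fix $\alpha\in O\cap\acal$ and $\epsilon>0$. The function
\[
\ell(\mu)=\int_X(U^\mu-U^\alpha)\,\alpha=\ecal(\mu,\alpha)-\ecal(\alpha)
\]
is continuous on $\mcal(X)$ and vanishes at $\alpha$. Hence $\alpha$ has an
open neighborhood $W\subset O$ on which
\begin{equation}\label{NEAR}
f\ge f(\alpha)-\epsilon-\ell.
\end{equation}
Jensen's inequality gives $\|\hat s\|^2_\alpha\ge e^{N\ell(\mu_s)}$. Since
$\ell$ is bounded and $d=N+O(1)$, Proposition \ref{VOL} and \eqref{ZINT}
yield
\begin{equation}\label{TOTAL}
e^{N^2(\ecal(\alpha)/2+o(1))}=Z_N(\alpha)
\le e^{O(N)}\int_{\mcal(X)}e^{-N^2\ell}\,dm_N.
\end{equation}

We claim that the complement of $W$ contributes negligibly. If
$\mu\ne\alpha$ has finite energy, then by Lemma \ref{POS},
\[
\tfrac12\ecal(\mu)-\ell(\mu)
=\tfrac12\ecal(\alpha)-\tfrac12\dcal(\mu,\alpha)<\tfrac12\ecal(\alpha).
\]
For infinite energy the left side is $-\infty$. Since $\frac12\ecal-\ell$
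is upper semicontinuous, its supremum on the compact set
$\mcal(X)\setminus W$ is strictly less than $\frac12\ecal(\alpha)$. The
upper bound \eqref{UB} therefore gives $\delta>0$ such that, for large $N$,
\[
\int_{\mcal(X)\setminus W}e^{-N^2\ell}\,dm_N
\le e^{N^2(\ecal(\alpha)/2-\delta)}.
\]
Comparing with \eqref{TOTAL}, we get
$\int_We^{-N^2\ell}dm_N\ge e^{N^2(\ecal(\alpha)/2-o(1))}$. By \eqref{NEAR},
the left side of \eqref{LB} is then at least
$\frac12\ecal(\alpha)+f(\alpha)-\epsilon$. This proves \eqref{LB}. \qed

\section{LDP for the Fubini-Study-fiber ensembles: Proof of Theorem
\ref{LD}}

From now on we assume the hypotheses of Theorem \ref{LD}.

\subsection{Comparison of norms: Proof of Proposition \ref{APPROX}}

In case (a) we are given $P\in X^{(g)}$ with
$\xi_N\otimes\ocal(P)\simeq L^{N+g}$. Such a $P$ also exists in case (b),
because $L^{N+g}\otimes\xi_N^{-1}$ has degree $g$ and hence, by
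Riemann-Roch, a nonzero section. As in \eqref{PL}, we may scale
${\bf 1}_P$ so that
\[
|{\bf 1}_P|^2=\exp\sum_{j=1}^gG(\cdot,P_j)\le e^{gC_0}.
\]
We give $L^{N+g}$ the product metric, which is admissible. These choices of
constants affect neither \eqref{BM} nor the Fubini-Study measures.

For $s\in V_N\setminus\{0\}$, put
$S=\hat s\otimes{\bf 1}_P\in H^0(X,L^{N+g})$. Then
\[
|S|^2=e^{(N+g)U^{\mu_S}},\qquad
\mu_S=\frac1{N+g}\Big(N\mu_s+\sum_{j=1}^g\delta_{P_j}\Big).
\]
By \eqref{BM} and \eqref{PL}, for every $\epsilon>0$,
\[
C_\epsilon^{-1}e^{(N+g)(J(\mu_S)-\epsilon)}
\le\int_X|S|^2\,d\nu
\le e^{gC_0}\int_X|\hat s|^2\,d\nu
\le e^{gC_0+NJ(\mu_s)}.
\]
The two integrals are $\|\hat s\|^2$ in cases (a) and (b) respectively. The
Wasserstein distance from $\mu_S$ to $\mu_s$ is $O(1/N)$, uniformly in $s$
and $P$. By Lemma \ref{JLEM}, $J$ is bounded and uniformly continuous on
the compact space $\mcal(X)$. So in both cases
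$\|\hat s\|^2=e^{NJ(\mu_s)+o(N)}$, and hence
\[
\|\hat s\|^{-2d}=e^{-N^2J(\mu_s)+o(N^2)},
\]
uniformly in $s$. The Fubini-Study measure comes from the uniform measure
on the unit ball, so Lemma \ref{POLAR} gives
\[
\PR_{N,p_N}(E)=\frac{\int_E\|\hat s\|^{-2d}\,dm_N}
{\int_{\mcal(X)}\|\hat s\|^{-2d}\,dm_N}.
\]
The last two formulas prove the proposition. \qed

\subsection{The rate function and its minimizer}

By \S\ref{GREEN} and Lemma \ref{JLEM}, $I$ is lower semicontinuous. For
$\mu,\tau$ of finite energy and $0\le t\le1$,
\[
\ecal((1-t)\mu+t\tau)=(1-t)\ecal(\mu)+t\ecal(\tau)+t(1-t)\dcal(\mu,\tau).
\]
Thus $-\ecal$ is convex by Lemma \ref{POS}. Since $J$ is convex, so is $I$.

The upper semicontinuous function $\ecal$ attains its maximum on $\mcal(K)$
at some $\mu_*$. The maximum is finite because $\tcal\neq\emptyset$. For
$\tau\in\tcal$, the derivative of $\ecal((1-t)\mu_*+t\tau)$ at $t=0$ is at
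most zero, which means that $\ecal(\mu_*,\tau)\le\ecal(\mu_*)$. By Lemma
\ref{JLEM}, $J(\mu_*)\le\ecal(\mu_*)$, and so
$I(\mu_*)\le\frac12\ecal(\mu_*)$. On the other hand, every $\mu\in\mcal(X)$
of finite energy satisfies
\[
I(\mu)\ge-\tfrac12\ecal(\mu)+\ecal(\mu,\mu_*)
=\tfrac12\ecal(\mu_*)+\tfrac12\dcal(\mu,\mu_*),
\]
and $I(\mu)=+\infty$ for all other $\mu$. By Lemma \ref{POS}, $\mu_*$ is
the unique minimizer of $I$. In particular the maximizer $\mu_*$ is unique,
so $\nu_{\omega,K}=\mu_*$ is well defined, and
$\inf I=\frac12\ecal(\nu_{\omega,K})$ is finite.

\subsection{Completion of the proof}

Let $p_N$ be any sequence of parameters, and apply Theorem \ref{REFLD} with
$f=-J$, so that $\frac12\ecal+f=-I$. The choice $F=O=\mcal(X)$ shows that
the denominator in Proposition \ref{APPROX} is $e^{-N^2(\inf I+o(1))}$.
Applying \eqref{UB} and \eqref{LB} to the numerator, we conclude that
$\PR_{N,p_N}$ satisfies both bounds of Theorem \ref{LD}.

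It remains to average over the parameter. Given a closed set $F$ and an
open set $O$, there are for each $N$ parameters $p_N$ and $p_N'$ with
\[
\PR_N(F)\le\PR_{N,p_N}(F),\qquad\PR_N(O)\ge\PR_{N,p'_N}(O),
\]
since the mean of a function lies between two of its values. The bounds for
these two sequences give the bounds for $\PR_N$. This proves Theorem
\ref{LD}. \qed

\begin{rem}
The same LDP holds for the projective linear ensemble of
\cite[Definition 4]{Z}. There one draws $S$ from the Fubini-Study measure
on $\PP H^0(X,L^{N+g})$ and discards $g$ of its zeros at random. Theorem
\ref{LD} applies to $\mu_S$, by case (b) in degree $N+g$ with a point mass
on the base. Discarding $g$ zeros moves the empirical measure by $O(1/N)$
in the Wasserstein distance. The two sequences of random measures are
therefore exponentially equivalent, and obey the same LDP
\cite[Theorem 4.2.13]{DZ}.
\end{rem}

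\begin{thebibliography}{DGW}

\bibitem[B1]{B1} R. Berman, Bergman kernels and local holomorphic Morse
inequalities, Math. Z. 248 (2004), 325--344.

\bibitem[B2]{B2} R. Berman, Determinantal point processes and fermions on
complex manifolds: large deviations and bosonization, Comm. Math. Phys. 327
(2014), 1--47.

\bibitem[BB]{BB} R. Berman and S. Boucksom, Growth of balls of holomorphic
sections and energy at equilibrium, Invent. Math. 181 (2010), 337--394.

\bibitem[Bn]{Bn} B. Berndtsson, Bergman kernels related to Hermitian line
bundles over compact complex manifolds, Contemp. Math. 332 (2003), 1--17.

\bibitem[Bu]{Bu} R. Butez, Large deviations for the empirical measure of
random polynomials: revisit of the Zeitouni-Zelditch theorem,
arXiv:1509.09136.

\bibitem[CV]{CV} S.-J. Chern and J. D. Vaaler, The distribution of values
of Mahler's measure, J. Reine Angew. Math. 540 (2001), 1--47.

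\bibitem[DZ]{DZ} A. Dembo and O. Zeitouni, \emph{Large deviations
techniques and applications}, 2nd ed., Springer, 1998.

\bibitem[DGW]{DGW} T.-C. Dinh, S. Ghosh and H. Wu, Hole event for random
holomorphic sections on compact Riemann surfaces, arXiv:2402.11672.

\bibitem[Do]{Do} S. K. Donaldson, Scalar curvature and projective
embeddings, II, Q. J. Math. 56 (2005), 345--356.

\bibitem[La]{La} S. Lang, \emph{Introduction to Arakelov theory}, Springer,
1988.

\bibitem[Ra]{Ra} T. Ransford, \emph{Potential theory in the complex plane},
Cambridge University Press, 1995.

\bibitem[ST]{ST} E. B. Saff and V. Totik, \emph{Logarithmic potentials with
external fields}, Springer, 1997.

\bibitem[SY]{SY} C. D. Sinclair and M. L. Yattselev, Root statistics of
random polynomials with bounded Mahler measure, arXiv:1307.4128.

\bibitem[T]{T} G. Tian, On a set of polarized K\"ahler metrics on algebraic
manifolds, J. Differential Geom. 32 (1990), 99--130.

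\bibitem[W]{W} H. Wu, Growth rate of balls of holomorphic sections on
compact Riemann surfaces, arXiv:2604.12333.

\bibitem[WX]{WX} H. Wu and S.-Y. Xie, Hole probabilities of random zeros on
compact Riemann surfaces, arXiv:2406.19114.

\bibitem[ZZ]{ZZ} O. Zeitouni and S. Zelditch, Large deviations of empirical
measures of zeros of random polynomials, Int. Math. Res. Not. (2010),
3935--3992; arXiv:0904.4271.

\bibitem[Z]{Z} S. Zelditch, Large deviations of empirical measures of zeros
on Riemann surfaces, arXiv:1101.0417.

\end{thebibliography}

\end{document}
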